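\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ferromagnetism of Localized Electrons at Arbitrarily Weak Exchange:\\
A Proof Beyond Hartree-Fock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartree-Fock and sigma-model calculations suggest that disorder removes the Stoner threshold for ferromagnetism. We prove a statement of this kind for the exact many-body state. We consider the Anderson model with a localized Fermi level and an isotropic exchange $\lambda j(x-y)$. For any summable $j\ge0$ with $j(0)>0$, spins of density proportional to $\lambda$ can be aligned at an energy cost of at most $\lambda^{10/3-o(1)}$ per site. If $d\ge2$ and $j$ decays as $|x|^{-d-\alpha}$ with $0<\alpha\le1/25$, they align spontaneously for all small $\lambda$, at zero temperature and up to $T=\lambda^{10/3}$. We find the magnetization exactly to leading order. It is linear in $\lambda$ rather than exponentially small, and there is no threshold in three dimensions either. Any $\alpha<1$ is allowed if the tail has a long enough range. We do not prove order for strictly short-ranged exchange.
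\end{abstract}

\maketitle

\section{Introduction}

In a clean metal, ferromagnetism requires the exchange coupling times the density of states to exceed a number of order one. Disorder is believed to remove this Stoner threshold in two dimensions. There the triplet interaction of diffusing electrons grows under renormalization \cite{Finkelstein,Castellani}, and several sigma-model calculations trace the growth to a ferromagnetic state \cite{Belitz,Chamon,NayakYang}. Yang and Nayak \cite{YangNayak} reached the same conclusion with a Hartree-Fock trial state. For an exchange of strength $\lambda$ they found a moment of order $e^{-{\rm const}/\lambda}$ in two dimensions and a nonzero threshold in three. More recent mean-field studies find ferromagnetism \cite{Replica} or spin-glass order \cite{ZhangFoster}.

These calculations do not determine the true ground state, since they do not exclude correlated states of lower energy and zero spin. Moreover, as $\lambda\to0$ at fixed disorder, the predicted spin splitting falls below the level spacing in a localization volume. The limit of arbitrarily weak coupling is thus a problem about localized electrons. It has long been argued that localized states near the Fermi level are singly occupied \cite{Kamimura,MSB,FermiGlass}, but the resulting moments may pair into singlets \cite{BhattLee}. The classic rigorous examples of itinerant ferromagnetism need infinite repulsion or a flat or nearly flat band \cite{Nagaoka,Lieb,Mielke,Tasaki}. A recent controlled theory for localized electrons also uses a narrow band, and it has a finite threshold \cite{GG}.

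In this paper we prove ferromagnetism at arbitrarily weak coupling for electrons in a random potential, with no approximation to the interaction. We know of no earlier proof. The mechanism is simple. A localized orbital has a self-exchange energy of order $\lambda$, so the levels within $O(\lambda)$ of the Fermi energy carry spins. We show that aligning these spins costs almost nothing, even when all virtual excitations are included. A slowly decaying ferromagnetic tail then aligns them over a long distance, and we show that the alignment survives at every larger scale.

\section{The Model}

Let $\Lambda$ be a periodic cube of side $N$ in $\mathbb{Z}^d$ and let $h=-\Delta+v$. The site energies $v_x$ are independent and identically distributed, with a bounded density of compact support. The Hamiltonian is
\begin{equation}
H=H_0-\lambda\sum_{x,y}j(x-y)\,\bS_x\cdot\bS_y ,
\label{eq:H}
\end{equation}
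where $H_0=\sum_{x,y}(h-\mu)_{xy}c^\dagger_xc^{}_y$ and $\bS_x=\frac12c_x^\dagger\boldsymbol{\sigma}c^{}_x$, with spin indices suppressed. The kernel $j$ is nonnegative, summable and even in each coordinate, with $j(0)>0$. It is periodized on $\Lambda$. We work in Fock space at fixed $\mu$, and an overline denotes the disorder average.

Let $E_k$ and $\varphi_k$ be the eigenvalues and real orthonormal eigenfunctions of $h$. We assume localization in an open interval $I$ in the standard form: along a sequence $N\to\infty$,
\begin{equation}
Q(x,y)=\sum_{E_k\in I}|\varphi_k(x)\varphi_k(y)|,\quad
\overline{Q(x,y)}\le Ce^{-|x-y|/\xi}.
\label{eq:loc}
\end{equation}
This is known in any dimension at strong disorder and near band edges \cite{AW}. In $d=2$ it is expected at every disorder. A recent preprint \cite{OpenAI} gives the required fractional-moment estimate at each interior energy for uniformly distributed $v_x$, and finite-volume criteria \cite{ASFH} turn such an estimate into (\ref{eq:loc}) near that energy. Granting that preprint, our results apply in two dimensions at arbitrarily weak disorder. The proofs use only (\ref{eq:loc}).

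To each orbital we attach two numbers,
\begin{align}
J_k&=\sum_{x,y}j(x-y)\varphi_k(x)^2\varphi_k(y)^2,\\
w_k&=-\frac34\sum_{x,y}j(x-y)\varphi_k(x)\varphi_k(y)\,{\rm sgn}(h-E_k)_{xy},
\nonumber
\end{align}
with ${\rm sgn}\,0=0$. Both are bounded by $\|j\|_1$. Passing to a subsequence, we may assume that the averaged distribution of $(E_k,J_k,w_k)$ per site converges weakly. By Wegner's estimate the limit has the form $dE\,\nu_E(dJ,dw)$, where the total mass of $\nu_E$ is the bounded density of states $\nu(E)$. Define
\begin{equation}
\Gamma(\mu)=\int J\,d\nu_\mu,\qquad M_\lambda=\tfrac34\lambda\,\Gamma(\mu).
\label{eq:M}
\end{equation}
For contact exchange, $\Gamma$ is the density of states weighted by the inverse participation ratio.

Write $F(H)=-T\ln{\rm Tr}\,e^{-H/T}$, which is the ground-state energy at $T=0$. Let $f(B)$ be the thermodynamic limit of $\overline{F(H-BS^z_{\rm tot})}/|\Lambda|$, and let $e(B)$ be its value at $T=0$. These limits exist and are self-averaging because $j$ is summable. We measure order by
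\begin{equation}
M_s=\lim_{B\downarrow0}\frac{f(0)-f(B)}{B},\qquad
\Phi_\Lambda=\frac{\overline{\langle\bS_{\rm tot}^2\rangle}}{|\Lambda|^2},
\end{equation}
where $\langle\cdot\rangle$ is the zero-field Gibbs state, or a ground state if $T=0$.

\begin{theorem}
\label{thm:moments}
For almost every $\mu\in I$, $\Gamma(\mu)>0$ whenever $\nu(\mu)>0$, and for every $\zeta>0$, as $\lambda\to0$,
\begin{align}
e(0)-e(B)&\ge[M_\lambda-o(\lambda)]B-\lambda^{10/3-\zeta}\quad(B\ge0),
\label{eq:lower}\\
e(0)-e(\lambda^2)&\le[M_\lambda+o(\lambda)]\lambda^2 .
\label{eq:upper}
\end{align}
The same bounds hold if $j$ is replaced in $H$ by nonnegative kernels $j_\lambda$ with $\|j_\lambda-j\|_1\to0$.
\end{theorem}

This covers short-ranged exchange. It shows that a field only slightly larger than $\lambda^{7/3}$ already induces a moment of order $\lambda$.

To describe exchange tails we use the lattice Yukawa kernels $Y_\kappa=\kappa^2(\kappa^2-\Delta)^{-1}$. They are nonnegative and have unit sum. For $0<\alpha<1$ and $R\ge1$ put
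\begin{equation}
j_{\rm tail}=\int Y_\kappa\,d\rho(\kappa),\qquad
\rho(\kappa)=b\min\{1,(\kappa R)^\alpha\}.
\label{eq:tail}
\end{equation}
This kernel has total weight $b$. Its Fourier transform is a smooth function minus a positive multiple of $[\sum_n(2-2\cos q_n)]^{\alpha/2}$. Hence it equals a positive multiple of $|x|^{-d-\alpha}$, up to $O(|x|^{-d-\alpha-2})$.

\begin{theorem}
\label{thm:order}
Let $d\ge2$, let $\mu$ be as in Theorem~\ref{thm:moments} with $\nu(\mu)>0$, and let $0\le T\le\lambda^{10/3}$. Take $N\to\infty$ through powers of two, and then $\lambda\to0$.

(a) Suppose $j(x)=c|x|^{-d-\alpha}+O(|x|^{-d-\alpha-1})$ with $c>0$ and $0<\alpha\le1/25$. Then $M_s$ and all limit points of $\Phi_\Lambda^{1/2}$ equal $(1+o(1))M_\lambda$.

(b) Suppose $j$ has finite range and $0<\alpha<1$. Add to it the tail (\ref{eq:tail}) with $\lambda^{1/4}\le b\le1$ and $R\ge\lambda^{-p}$, where $p$ is a sufficiently large constant depending on $\alpha$. Then $M_s$ and all limit points of $\Phi_\Lambda^{1/2}$ are at least $(1-o(1))M_\lambda$, with $M_\lambda$ computed from $j$ alone.
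\end{theorem}

In part (a) the kernel and the disorder are fixed, so the Stoner parameter $\lambda\nu(\mu)\|j\|_1$ tends to zero.

\section{Energy of the Local Moments}

We begin with a single orbital $i$ at the Fermi level, with all other levels frozen in the Fermi sea. Write $\eps_k=E_k-\mu$. Let $\bs_i$ be the spin of the orbital, $n$ its occupancy and $p_i$ the projector onto $n=1$. The exchange terms with four operators $c_i$ give $-\lambda J_i\bs_i^2=-\frac34\lambda J_ip_i$. Those with one $c_i$ at each vertex give
\[
-\tfrac34\lambda\sum_{x,y}j(x-y)\varphi_i(x)\varphi_i(y)\,[nP^>+(2-n)P^<]_{xy},
\]
where $P^>$ and $P^<$ project onto the levels above and below $E_i$. Up to a constant, the energy of the orbital is therefore
\begin{equation}
\cE_i(n)=(\eps_i+\lambda w_i)n-\tfrac34\lambda J_i\,\delta_{n,1}.
\label{eq:atomic}
\end{equation}
Single occupancy is favored when $|\eps_i+\lambda w_i|<\frac34\lambda J_i$. The density of such orbitals is $2M_\lambda$ to leading order, which explains (\ref{eq:M}).

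The rest of this section proves Theorem~\ref{thm:moments}. Put
\[
\gamma=\lambda^{1/3},\qquad r=\lambda^{-\zeta},
\]
with $\zeta$ small. We write $X\lesssim X'$ for $X\le Cr^{C'}X'$, where $C'$ depends only on $d$ and $C$ is independent of $\lambda$, $\Lambda$ and the sample. This absorbs logarithms of $\lambda$. A quantity is \emph{negligible} if it is $O(\lambda^n)$ for every $n$.

\emph{Slow and fast modes.} An orbital is \emph{slow} if $|\eps_k|\le\gamma$. Its center $x_k$ is a site where $|\varphi_k|$ is largest. Let $P_\pm$ project onto $\pm(h-\mu)>\gamma$; modes in their ranges are \emph{fast}. A site $x$ is \emph{regular} if $Q(x,y)\le e^{-|x-y|/2\xi}$ for all $|y-x|>r$. By (\ref{eq:loc}) and Markov's inequality, a site is irregular with negligible probability. The choice of centers gives
\begin{equation}
\sum_{k\ {\rm slow},\ x_k=x}\varphi_k(y)^2\le Q(x,y)\le1.
\label{eq:centers}
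\end{equation}
A slow orbital with a regular center thus has negligible amplitude beyond distance $r$, and $\|\varphi_k\|_1\lesssim1$. By orthonormality, the number sharing one center is $\lesssim1$. Summing (\ref{eq:centers}) over $y$ shows that the other slow orbitals have negligible average density. Below, ``slow'' refers only to those with regular centers.

For regular $x$, the fast modes $f^\pm_{x,\tau}=e^{-\tau|h-\mu|}P_\pm\delta_x$ with $\tau\ge0$ obey
\begin{equation}
|f^\pm_{x,\tau}(y)|\le e^{-\tau\gamma/2}g(x-y),
\label{eq:fast}
\end{equation}
where $g(z)=1_{|z|\le r}+C_n(1+|z|)^{-n}$ and $n$ is arbitrary. To see this, split the spectral function defining $e^{\tau\gamma/2}f^\pm_{x,\tau}$ with a fixed smooth cutoff that is supported in $I$ and equals one near $\mu$. The inner part is bounded by one, so its kernel is bounded by $Q$. The outer part has derivatives bounded uniformly in $\tau$. Its kernel decays faster than any power, by polynomial approximation.

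We replace $c_x$ in the interaction by
\[
\hat c_x=\sum_{k\ {\rm slow},\,|x_k-x|\le r}\!\!\varphi_k(x)c_k
+1_{x\ {\rm regular}}\;c(P_+\delta_x+P_-\delta_x),
\]
and call the result $\hat H=H_0-\lambda V$. It is still invariant under spin rotations. By (\ref{eq:loc}) and (\ref{eq:centers}), $\overline{\|c_x-\hat c_x\|^2}$ is negligible, and so is the change in $e(B)$. It suffices to study $\hat H$.

\emph{Counting levels.} We use the generalized Minami estimate of Ref.~\onlinecite{CGK}, Corollary 2.4. For nested intervals $I_1\subset\dots\subset I_n$ and a finite set $A$, the probability that $h$ restricted to $A$ has at least $m$ eigenvalues in $I_m$ for every $m$ is at most $\prod_mC|I_m||A|$. For $n\le3$, sites $y_m$ and $\lambda\le\delta_m\le\gamma$, it implies
\begin{equation}
\overline{\#\{\text{distinct slow }k_m:\ x_{k_m}=y_m,\ |\eps_{k_m}|\le\delta_m\}}
\lesssim\prod_m\delta_m .
\label{eq:count}
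\end{equation}
Indeed, let $A$ be the union of the balls of radius $2r$ about the $y_m$, and order the $\delta_m$ increasingly. Restricted to $A$, the orbitals are orthonormal eigenvectors up to negligible errors. So the restriction of $h$ has at least $m$ eigenvalues within $2\delta_m$ of $\mu$, for every $m$. The number of tuples is always $\lesssim1$.

By dyadic decomposition, (\ref{eq:count}) lets us estimate sums over distinct orbitals by independent integrals over their energies. In particular, an orbital with the weight
\[
u_k=\min\{1,\lambda/|\eps_k|\}
\]
contributes a factor $\lesssim\lambda$.

\emph{Comparison Hamiltonians.} A slow orbital is \emph{isolated} if all sites within $3r$ of its center are regular and no other slow orbital is centered there. Let $\cG$ be the set of isolated orbitals with $|\eps_i|\le C_0\lambda$, where $C_0$ is a large multiple of $\|j\|_1$. The Hamiltonian $\hat H$ contains the terms $-\lambda j_{ii'}\bs_i\cdot\bs_{i'}$. Here $j_{ii'}\ge0$ is the sum of $j(x-y)\varphi_i(x)^2\varphi_{i'}(y)^2$ over the two balls of radius $r$, and $\sum_{i'}j_{ii'}\le\|j\|_1$. Let $d_i$ project onto a single down spin in orbital $i$, and define
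\[
H_F=\lambda\!\!\sum_{i\ne i'\in\cG}\!\!j_{ii'}\bigl(\tfrac14p_ip_{i'}-\bs_i\cdot\bs_{i'}\bigr),
\qquad D=\sum_{i\in\cG}d_i .
\]
The bracket is the singlet projector, which lies between $0$ and $d_i+d_{i'}$. With $t_0=2\lambda\|j\|_1$ we obtain
\begin{equation}
\cH_t=\hat H-H_F+tD,\qquad \cH_0\le\hat H\le\cH_{t_0}.
\label{eq:sandwich}
\end{equation}
In what follows, $\cH$ is either $\cH_t$ with $0\le t\le t_0$, or $\hat H-\lambda^2S^z_{\rm tot}$. We let $\Psi$ be any ground state of $\cH$, with energy $E$.

Let $a(f)$ be the quasiparticle annihilator. It equals $c(f)$ for modes above $\mu$ and $c^\dagger(f)$ for modes below. Write $a_k=a(\varphi_k)$.

\begin{lemma}
\label{lem:pull}
For slow $k$ and regular $x$,
\[
\|a_k\Psi\|\lesssim u_k,\qquad
\|a(f^\pm_{x,\tau})\Psi\|\lesssim(\lambda/\gamma)\,e^{-\tau\gamma/2}.
\]
\end{lemma}

\emph{Proof.} We use the standard pull-through argument. Set $f_\tau=e^{-\tau|h-\mu|}f$. Since $[H_0,a(f)]=-a(|h-\mu|f)$, the vector $e^{-\tau(\cH-E)}a(f_\tau)\Psi$ has derivative $-e^{-\tau(\cH-E)}[\cH-H_0,a(f_\tau)]\Psi$. It vanishes as $\tau\to\infty$, so
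\[
\|a(f)\Psi\|\le\int_0^\infty\!\|[\cH-H_0,a(f_\tau)]\|\,d\tau
\lesssim\lambda\int_0^\infty\!\|f_\tau\|_1\,d\tau .
\]
Now use $\|\varphi_k\|_1\lesssim1$ or (\ref{eq:fast}). $\square$

The expectation of a normal-ordered monomial can now be bounded by applying the lemma to any one of its operators. We can also apply it to one creator and one annihilator and multiply the bounds. Both estimates survive multiplication by a bounded operator on an orbital that does not occur in the monomial.

Fix an isolated orbital $i$, and normal order all operators other than $c_i$ and $c_i^\dagger$. The terms of $V$ that contain orbital $i$ fall into four classes.
\begin{enumerate}
\item[(0)] Terms acting on $i$ alone. Together with $H_0$, they give (\ref{eq:atomic}) up to a negligible error.
\item[(A)] Terms with a fast operator, in which the operators other than $c_i,c_i^\dagger$ are all creators or all annihilators. Call these sums $V^+$ and $V^-=(V^+)^\dagger$.
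\item[(B)] Terms with a fast operator, in which the operators other than $c_i,c_i^\dagger$ include both a creator and an annihilator.
\item[(C)] The term $\bs_i\cdot\mathbf{X}_i$, where $\mathbf{X}_i$ is a sum of spin bilinears $c_k^\dagger\boldsymbol{\sigma}c^{}_l$ of other slow orbitals with $|x_k-x_l|\le2r$. Here $\|\mathbf{X}_i\|\le C\|j\|_1$.
\end{enumerate}
Isolation prevents $i$ from sharing a vertex with another slow orbital. The only remaining terms come from contracting two fast operators more than $r$ apart, and they are negligible by (\ref{eq:fast}).

In each class the absolute coefficients sum to $\lesssim1$. The terms containing a given slow orbital $k\ne i$ have total coefficient $\lesssim W(x_i-x_k)$. Here $W$ is a deterministic convolution of a bounded number of factors $j+\delta$ and $g$, so $\|W\|_1\lesssim1$. We set
\[
U_i=\sum_{k\ne i}W(x_i-x_k)u_k .
\]

\begin{lemma}
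\label{lem:occ}
Let $\pi_i(n)$ be the probability of occupancy $n$ in $\Psi$. For $i\in\cG$,
\begin{equation}
[\cE_i(n)-\min\cE_i]\,\pi_i(n)\lesssim\lambda(\lambda/\gamma+U_i).
\label{eq:occ1}
\end{equation}
For isolated $i\notin\cG$,
\begin{equation}
\pi_i(1)\lesssim\lambda^2/(\gamma|\eps_i|).
\label{eq:occ2}
\end{equation}
\end{lemma}

\emph{Proof.} Every operator $O$ satisfies $\langle O^\dagger[\cH,O]\rangle\ge0$. Let $O$ map one state of orbital $i$ with occupancy $n$ to a state that minimizes $\cE_i$, with spin up if there is a choice. Sum over the initial states. Class (0) contributes minus the left side of (\ref{eq:occ1}). Classes (A) and (B) contribute $\lesssim\lambda^2/\gamma$. Class (C) and $H_F$ contribute $\lesssim\lambda U_i$. The term $tD$ contributes at most zero, and the uniform field at most $\lambda^2$. This proves (\ref{eq:occ1}).

If $i\notin\cG$ and $n=1$, the final state has no spin. Class (C) then contributes $\lambda\langle\bs_i\cdot\mathbf{X}_i\rangle$, which is at most $C\lambda\|j\|_1\pi_i(1)$. For large $C_0$ we get $\frac12|\eps_i|\pi_i(1)\lesssim\lambda^2/\gamma$. $\square$

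We can now compute the magnetization of $\Psi$, averaged and per site. The fast modes contribute $\lesssim\lambda^2/\gamma^2$, by Lemma~\ref{lem:pull} summed over $P_\pm\delta_x$. The slow orbitals that are not isolated contribute $\lesssim\lambda\gamma$, by Lemma~\ref{lem:pull} and (\ref{eq:count}). The isolated orbitals outside $\cG$ contribute $\lesssim\lambda^2/\gamma$, by (\ref{eq:occ2}). All three are $o(\lambda)$.

To treat $\cG$, let $\mu$ be a Lebesgue point of $E\mapsto\int\psi\,d\nu_E$ for every $\psi$ in a countable dense set of continuous functions. Almost every $\mu$ has this property. In the variable $(E-\mu)/\lambda$, the limiting level distribution divided by $\lambda$ converges locally to Lebesgue measure times $\nu_\mu$. For fixed $\delta>0$, the orbitals with
\[
|\eps_i+\lambda w_i|<\lambda(\tfrac34J_i\pm\delta)
\]
therefore have density $\lambda[\frac32\Gamma(\mu)+O(\delta)+o(1)]$. Those that are not isolated have density $\lesssim\lambda\gamma$. Replacing $j$ by $j_\lambda$ changes $J_i$ and $w_i$ by $o(1)$, which is absorbed in $\delta$.

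Outside the margin $\delta$, (\ref{eq:occ1}) shows that $\langle p_i\rangle$ differs from the value predicted by (\ref{eq:atomic}) by $\lesssim(\lambda/\gamma+U_i)/\delta$. By (\ref{eq:count}), the sum of these errors over $\cG$ is $o(\lambda)$ per site. Since $s_i^z=\frac12p_i-d_i$, letting $\delta\to0$ gives
\begin{equation}
\frac{\overline{\langle S^z_{\rm tot}\rangle}}{|\Lambda|}
=M_\lambda+o(\lambda)-\frac{\overline{\langle D\rangle}}{|\Lambda|}.
\label{eq:mag}
\end{equation}
Applied to $\hat H-\lambda^2S^z_{\rm tot}$, this proves (\ref{eq:upper}) by the variational principle.

For the positivity of $\Gamma$, note that (\ref{eq:centers}) also holds for all orbitals in $I$. Those with a regular center have $J_k\ge{\rm const}\,j(0)r^{-d}$, and the density of the others tends to zero as $r\to\infty$, uniformly in $\Lambda$. Hence $\nu_\mu$ gives no weight to $J=0$ for almost every $\mu\in I$.

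\emph{Aligning the moments.} Flipping a bare spin $\bs_i$ costs an energy of order $\lambda^2$, because it disturbs a cloud of virtual excitations. That is too large for our purpose, so we rotate the cloud along with the spin. For slow $k$, set $z_k=0$ if $k\in\cG$, set $z_k=\lambda^2/(\gamma|\eps_k|)$ if $k$ is isolated and outside $\cG$, and set $z_k=u_k$ otherwise.

\begin{lemma}
\label{lem:flip}
In a ground state of $\cH_t$, every $i\in\cG$ satisfies $t\langle d_i\rangle\lesssim\eta_i$, where
\[
\eta_i=\frac{\lambda^3}{\gamma^2}+\frac{\lambda^2}{\gamma}U_i+\lambda\sum_kW(x_i-x_k)z_k .
\]
\end{lemma}

\emph{Proof.} We make a local Schrieffer-Wolff transformation \cite{SW}. Let
\[
X=\int_0^\infty e^{-\tau H_0}V^+e^{\tau H_0}\,d\tau,\qquad G=X-X^\dagger .
\]
In each monomial a fast creator supplies $e^{-\tau\gamma/2}$, the slow creators do not grow, and orbital $i$ supplies at most $e^{3C_0\lambda\tau}$. So $\|G\|\lesssim1/\gamma$ and $[H_0,G]=V^++V^-$. Also, $G$ is invariant under spin rotations.

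Write $\cH_t=H_0-\lambda V'+tD$. The commutators $[V',G]$ and $[D,G]$ have norm $\lesssim1/\gamma$, by (\ref{eq:fast}). Taylor's formula gives
\begin{align}
\tilde\cH&=e^{-\lambda G}\cH_te^{\lambda G}\nonumber\\
&=\cH_t+\lambda(V^++V^-)+\lambda^2Z+\lambda t[D,G]+\mathcal{R},
\label{eq:SW}
\end{align}
where $Z=[\frac12(V^++V^-)-V',G]$ and $\|\mathcal{R}\|\lesssim\lambda^3/\gamma^2$.

The ground state $\tilde\Psi=e^{-\lambda G}\Psi$ obeys $\|\tilde\Psi-\Psi\|\lesssim\lambda/\gamma$. Hence Lemma~\ref{lem:pull} and (\ref{eq:occ2}) hold for $\tilde\Psi$ as well. We evaluate the inequality
\[
0\le\langle\tilde\Psi,\,s_i^-[\tilde\cH,s_i^+]\,\tilde\Psi\rangle
\]
term by term.

The term $tD$ gives $-t\langle d_i\rangle_{\tilde\Psi}$. Both $H_0$ and class (0) commute with $s_i^+$. Class (A) cancels in (\ref{eq:SW}). In class (B) we use a fast operator and an operator of the opposite type, which gives $\lesssim\lambda(\lambda/\gamma)(\lambda/\gamma+U_i)$.

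In class (C), a term with $k\ne l$ has $k$ not isolated, and it is bounded using $u_k$. A term with $k=l$ contains $\bs_k=p_k\bs_kp_k$. For $k\notin\cG$ it is bounded using $\langle p_k\rangle_{\tilde\Psi}\lesssim z_k$. For $k\in\cG$, subtracting $H_F$ has replaced $\bs_i\cdot\bs_k$ by $p_ip_k/4$, which commutes with $s_i^+$. Thus class (C) gives the last term of $\eta_i$.

Next, normal order $Z$ in all modes except $i$. Its part acting on $i$ alone is the expectation of a rotation-invariant operator in the quasiparticle vacuum of those modes. That vacuum is a singlet, so this part is rotation invariant and commutes with $s_i^+$.

The other monomials of $Z$ have total coefficient $\lesssim1/\gamma$. Their sites are joined to $x_i$ by at most two exchange bonds, the contraction in the commutator, and steps of length $O(r)$. Those containing a slow orbital $k$ therefore have total coefficient $\lesssim W(x_i-x_k)/\gamma$. Applying Lemma~\ref{lem:pull} to one operator in each monomial gives $\lesssim(\lambda^2/\gamma)(\lambda/\gamma+U_i)$ for $\lambda^2Z$.

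Finally, every monomial of $[D,G]$ retains a fast operator, so this term gives $\lesssim\lambda^2t/\gamma^2$. Altogether $t\langle d_i\rangle_{\tilde\Psi}\lesssim\eta_i$. The lemma follows because $\langle d_i\rangle_\Psi\lesssim\langle d_i\rangle_{\tilde\Psi}+\lambda^2/\gamma^2$. $\square$

We now average using (\ref{eq:count}). If $k$ fails to be isolated because of a second slow orbital, that orbital cannot be $i$, so three distinct levels are involved. Failure due to an irregular site has negligible density. Hence
\begin{equation}
\frac{1}{|\Lambda|}\overline{\sum_{i\in\cG}\eta_i}
\lesssim\frac{\lambda^4}{\gamma^2}+\frac{\lambda^4}{\gamma}+\lambda^3\gamma
\lesssim\lambda^{10/3}.
\label{eq:eta}
\end{equation}
The ground-state energy of $\cH_t$ has derivative $\langle D\rangle$ for almost every $t$. Integrate it, using $\langle d_i\rangle\le1$ for $t\le\lambda^3$ and Lemma~\ref{lem:flip} for larger $t$. The ground-state energies of $\cH_{t_0}$ and $\cH_0$ then differ by $\lesssim\sum_i\eta_i$.

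By (\ref{eq:sandwich}), a ground state of $\cH_{t_0}$ is thus a trial state for $\hat H$ with average excess energy $\lesssim\lambda^{10/3}$ per site. It has $\overline{\langle D\rangle}/|\Lambda|\lesssim\lambda^{7/3}$, so its magnetization is $M_\lambda+o(\lambda)$ by (\ref{eq:mag}). Using it as a trial state in the field $B$, and renaming $\zeta$, proves (\ref{eq:lower}). This completes the proof of Theorem~\ref{thm:moments}.

\section{Ferromagnetic Ground State}

Theorem~\ref{thm:moments} cannot distinguish a ferromagnet from a very soft paramagnet. To prove Theorem~\ref{thm:order} we bound the loss of order from one scale to the next, in the spirit of Dyson \cite{Dyson}. The bound combines the approximating-Hamiltonian and block methods \cite{Bogoliubov,LP} with reflections of a classical field, an idea from Refs.~\onlinecite{FILS} and \onlinecite{GLL}. The quantum Hamiltonian need not be reflection positive.

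In both parts of the theorem the full kernel has the form $j_0+j_{\rm tail}$ with $\sum_x|x||j_0(x)|<\infty$. In part (a) we take $R=1$ and choose $b$ to match $c$, so that $j_0=O(|x|^{-d-\alpha-1})$. Constants below do not depend on $R$, nor on $b$ in part (b).

For a real symmetric matrix $A$ write $A[\bS]=\sum A_{xy}\bS_x\cdot\bS_y$, and let $A[\bmm,\bS]$ be the associated bilinear form. If $A\ge0$, then $A[\bS-\bmm]\ge0$ for every classical field $\bmm$.

Tile $\Lambda$ by blocks of side $L$, a power of two. Let $P_L$ project onto functions that are constant on each block, and put
\[
\Phi(L)=\overline{\langle P_L[\bS]\rangle}/|\Lambda|,\qquad \Phi(N)=\Phi_\Lambda .
\]
Define $Y^L_\kappa$ by removing from $\Delta$ the bonds that cross block faces. Removing bonds decreases $-\Delta$, and the resulting Neumann Laplacian has a gap of at least $4/L^2$. Therefore
\begin{equation}
Y_\kappa\le Y_\kappa^L,\qquad P_L\le Y_\kappa^L\le P_L+(\kappa L/2)^2 .
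\label{eq:bracket}
\end{equation}
Choose lengths $2\le\ell'\le\ell\le L\le N/2$, with $\ell'$ a power of two. Put
\[
K=\int_0^{1/\ell}Y_\kappa\,d\rho,\qquad K^L=\int_0^{1/\ell}Y^L_\kappa\,d\rho .
\]

\begin{lemma}
\label{lem:scale}
For $T\le1$,
\begin{multline*}
\frac{\lambda}{|\Lambda|}\overline{\langle(K^L-K)[\bS]\rangle}
\le C\Bigl[\frac1L+\frac{\ln L}{\ell'^{\,d/2}}\\
+\lambda\rho(1/\ell)\Bigl(\frac\ell L+\frac{\ell'^2}{\ell^2}\Bigr)\Bigr].
\end{multline*}
\end{lemma}

\emph{Proof.} Write $H=H^<-\lambda K[\bS]$, and let $H^<_\Omega$ be the restriction of $H^<$ to a block $\Omega$. We have $\sum_x|x|Y_\kappa(x)\le\sqrt{2d}/\kappa$. Since $\alpha<1$, we also have $\int_{1/\ell}^\infty\kappa^{-1}d\rho\le C\ell\rho(1/\ell)$. The terms of $H^<$ that cross block faces thus have norm at most
\[
\Xi=C|\Lambda|\,[1+\lambda\ell\rho(1/\ell)]/L .
\]
Set $H_\Omega=H^<_\Omega-\lambda K^L[\bS]$, with the form restricted to $\Omega$. The Gibbs variational principle gives
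\begin{equation}
F(H)\ge\sum_\Omega F(H_\Omega)+\lambda\langle(K^L-K)[\bS]\rangle-\Xi .
\label{eq:cut}
\end{equation}
It remains to show that $\overline{F(H)}$ is not much larger than $\sum_\Omega\overline{F(H_\Omega)}$.

Divide $\Omega$ into sub-blocks $\omega$ of side $\ell'$, and let $\delta=\ell'^{-d/2}$. Let $\cN$ be the set of fields $\bmm$ that are constant on sub-blocks, with components in $\delta\mathbb{Z}\cap[-1,1]$. Then $\ln|\cN|\le C|\Omega|\delta^2\ln L$. Define
\[
\cF(\bmm)=F\bigl(H^<_\Omega-2\lambda K^L[\bmm,\bS]\bigr)+\lambda K^L[\bmm].
\]

First we replace the spins by a classical field. Let $\bS_\omega$ be the spin per site in $\omega$. In the Gibbs state of $H_\Omega$, measure the three components of all $\bS_\omega$ in turn, with Kraus operators
\[
(2\pi\delta^2)^{-1/4}\exp[-(S_\omega-m_\omega)^2/4\delta^2].
\]
Round the outcome to $\cN$. If its outcome is discarded, such a measurement is the same as a rotation of the spins in $\omega$ by a Gaussian angle of variance $\delta^2/4$. Indeed, both operations multiply the matrix element between eigenvalues $s$ and $s'$ by $e^{-(s-s')^2/8\delta^2}$.

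Three facts follow. The energy rises by at most $C\delta|\Omega|$. The entropy does not decrease, so the mean entropy of the conditional states is at least the initial entropy minus $\ln|\cN|$. And the mean square of $\bS_\omega-\bmm_\omega$ is at most $C\delta^2$. For the last fact, the mean square of a component is $\delta^2$ just after it is measured, and the later rotations and the rounding move it by $O(\delta)$.

Now use the identity
\[
-K^L[\bS]=-2K^L[\bmm,\bS]+K^L[\bmm]-K^L[\bS-\bmm].
\]
As in (\ref{eq:bracket}), $K^L\le\rho(1/\ell)Y^{\ell'}_{1/\ell}\le\rho(1/\ell)[P_{\ell'}+\ell'^2/\ell^2]$, which controls the last term. The variational principle in each conditional state gives
\begin{equation}
F(H_\Omega)\ge\min_{\cN}\cF-C|\Omega|\Bigl[\delta\ln L+\lambda\rho(1/\ell)\frac{\ell'^2}{\ell^2}\Bigr].
\label{eq:classical}
\end{equation}

Second, we make the field independent of the disorder. Changing one $v_x$ changes $\cF(\bmm)$ by at most a constant. McDiarmid's inequality \cite{McDiarmid} therefore bounds the probability of a deviation $s$ from the mean by $2e^{-s^2/C|\Omega|}$. A union bound over $\cN$ gives
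\begin{equation}
\overline{\min_\cN\cF}\ge\min_\cN\overline{\cF}-C|\Omega|\,\delta\ln L .
\label{eq:conc}
\end{equation}

Third, take a field that minimizes $\overline{\cF}$ and extend it to $\Lambda$ by repeated reflection in the block faces. Only positions are reflected, not spin components. The extended field has equal values at the two ends of every bond crossing a face. So $Y_\kappa$ acts on it as $Y^L_\kappa$ does, and $K\bmm=K^L\bmm$. Since $K[\bS-\bmm]\ge0$,
\[
H\le H^<-2\lambda K^L[\bmm,\bS]+\lambda K^L[\bmm].
\]
Remove the crossing terms of $H^<$ again. The exchange kernel and the law of the disorder are reflection invariant, so all blocks have the same average free energy. Thus
\begin{equation}
\overline{F(H)}\le\frac{|\Lambda|}{|\Omega|}\min_\cN\overline{\cF}+\Xi .
\label{eq:reflect}
\end{equation}
Combining (\ref{eq:cut})--(\ref{eq:reflect}) proves the lemma. $\square$

For any $\kappa_0\le1/\ell$, (\ref{eq:bracket}) gives
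\[
K^L-K\ge\int_0^{\kappa_0}(Y^L_\kappa-Y_\kappa)\,d\rho
\ge\rho(\kappa_0)\bigl[P_L-P_{2L}-(\kappa_0L)^2\bigr].
\]
We also have $\rho(1/\ell)/\rho(\kappa_0)\le(\kappa_0\ell)^{-\alpha}$ and $\rho(\kappa_0)\ge b\kappa_0^\alpha$. For $d\ge2$ the lemma therefore yields the recursion
\begin{multline}
\Phi(L)-\Phi(2L)\le C\Bigl[(\kappa_0L)^2+\frac{\ln L}{\lambda b\,\kappa_0^\alpha\,\ell'}\\
+(\kappa_0\ell)^{-\alpha}\Bigl(\frac\ell L+\frac{\ell'^2}{\ell^2}\Bigr)\Bigr].
\label{eq:rec}
\end{multline}

Theorem~\ref{thm:moments} supplies the starting value. Fix $\kappa_1$, write $\rho_1=\rho(\kappa_1)$, and now split $H=H^<-\lambda K[\bS]$ with $K=\int_0^{\kappa_1}Y_\kappa\,d\rho$. Suppose that (\ref{eq:lower}) holds for $H^<$; we check this below. Put $B=2\lambda\rho_1M_\lambda$. The variational principle and the inequality $K[\bS-M_\lambda\hat{\mathbf z}]\ge0$ give
\begin{align*}
F(H^<)-\lambda\langle K[\bS]\rangle&\le F(H)\\
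&\le F(H^<-BS^z_{\rm tot})+\lambda\rho_1M_\lambda^2|\Lambda| .
\end{align*}
A free energy differs from the ground-state energy by at most $T\ln4$ per site. So for large $N$,
\[
\overline{\langle K[\bS]\rangle}/|\Lambda|\ge\rho_1[M_\lambda^2-o(\lambda^2)]-C\lambda^{7/3-\zeta}.
\]
By (\ref{eq:bracket}), $K\le\rho_1[P_{L_0}+(\kappa_1L_0)^2]$ for any block size $L_0$. Hence
\begin{equation}
\Phi(L_0)\ge M_\lambda^2-o(\lambda^2)-\frac{C\lambda^{7/3-\zeta}}{\rho_1}-(\kappa_1L_0)^2 .
\label{eq:seed}
\end{equation}

\emph{Part (a).} Block sizes below are rounded to powers of two. Take $L_0=\lambda^{-7}$ and $\kappa_1=\lambda^{8.05}$. The kernel of $H^<$ tends to $j$ in $\ell^1$, but it may be slightly negative. For $|x|>\kappa_1^{-1/2}$ its negative part is bounded by $|j_0|$. For smaller $|x|$ it is bounded by $K$, and the marginal of $Y_\kappa$ in one coordinate is at most $\kappa/2$. The negative part therefore has sum $O(\kappa_1^{1/2})=O(\lambda^4)$. Dropping it changes energies by $O(\lambda^5)$ per site, so (\ref{eq:lower}) holds for $H^<$.

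Since $\alpha\le1/25$, we have $\rho_1\ge b\lambda^{0.322}$. With $\zeta<0.01$, (\ref{eq:seed}) gives $\Phi(L_0)\ge M_\lambda^2-o(\lambda^2)$.

For $L\ge L_0$, choose
\[
\kappa_0=L^{-1.15},\qquad\ell=L^{0.69},\qquad\ell'=L^{1/2}
\]
in (\ref{eq:rec}). The first term is $L^{-0.3}$. The second is at most $CL^{1/7+0.046-1/2}\ln L$. The third is at most $CL^{0.0184-0.31}$. Each is $O(L^{-0.29})$, so their sum over all scales is $O(\lambda^{2.03})$. For all large $N$ we conclude that
\begin{equation}
\Phi_\Lambda\ge M_\lambda^2-o(\lambda^2).
\label{eq:LRO}
\end{equation}

\emph{Part (b).} Take $\kappa_1=1/R$ and $L_0=\lambda^2R$. Then $H^<$ has the finite-range kernel $j$ and $\rho_1=b\ge\lambda^{1/4}$. Again (\ref{eq:seed}) gives $\Phi(L_0)\ge M_\lambda^2-o(\lambda^2)$. With $\theta=(1-\alpha)/4$, choose
\[
\kappa_0=L^{-1-\theta(1-\alpha)},\qquad\ell=L^{1-\theta},\qquad\ell'=L^{1-2\theta}.
\]
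The three terms in (\ref{eq:rec}) carry the powers $-2\theta(1-\alpha)$, $-2\theta+\alpha\theta(1-\alpha)$ and $-\theta(1-\alpha)^2$ of $L$. All are negative. The sum over scales is therefore at most $CL_0^{-\theta'}/(\lambda b)$ for some $\theta'(\alpha)>0$. Taking $p=2+5/\theta'$ gives (\ref{eq:LRO}).

It remains to compare $\Phi_\Lambda$ with $M_s$, which we do following Griffiths \cite{Griffiths}. Fix $B>0$ and $M>[f(0)-f(B)]/B$. Let $\pi$ be the thermal probability that the total spin is at least $M|\Lambda|$. Keeping only the top state of each such multiplet gives, whenever $\pi>0$,
\[
F(H-BS^z_{\rm tot})\le F(H)-BM|\Lambda|+T\ln\frac{|\Lambda|+1}{\pi}.
\]
By self-averaging, $\pi\to0$ in probability. Hence $\limsup\Phi_\Lambda\le M_s^2$. With (\ref{eq:LRO}), this proves part (b) and the lower bounds in part (a). Finally, concavity of $f$ and (\ref{eq:upper}) give, in part (a),
\[
M_s\le\frac{e(0)-e(\lambda^2)+T\ln4}{\lambda^2}\le M_\lambda+o(\lambda).
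\]
This completes the proof of Theorem~\ref{thm:order}.

\section{Discussion}

We have proved that an arbitrarily weak, summable, slowly decaying exchange makes localized electrons ferromagnetic. The result holds for the exact ground state and up to $T=\lambda^{10/3}$, including in two dimensions. The magnetization is $\frac34\lambda\Gamma(\mu)$ to leading order, and there is no threshold in any $d\ge2$ when the Fermi level is localized.

The connection with Ref.~\onlinecite{YangNayak} is through the overlap of eigenfunctions at nearby energies. Diffusion makes that overlap logarithmically singular, which produces an exponentially small Hartree-Fock moment. Localization gives it a term proportional to $\delta(E-E')$, whose weight is $\Gamma$. This produces a moment linear in the coupling. Our theorems concern $\lambda\to0$ at fixed disorder. They say nothing about the larger couplings at which the diffusive description applies, or about a three-dimensional metal.

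We have not proved order for the strictly short-ranged exchange of Ref.~\onlinecite{YangNayak}. For that case we obtain only Theorem~\ref{thm:moments}, and that theorem alone cannot imply a ferromagnetic ground state. In one dimension with contact exchange, (\ref{eq:H}) is a disordered Hubbard chain. Theorem~\ref{thm:moments} applies to it, yet with open ends its ground state has spin at most $1/2$ for every potential \cite{LiebMattis}.

The bound $\alpha\le1/25$ comes from matching the error in (\ref{eq:lower}) to the first scale at which (\ref{eq:rec}) is useful. We do not expect it to be sharp. The recursion works for every $\alpha<1$, as part (b) shows, but we have not reached that range for a kernel independent of $\lambda$.

\begin{thebibliography}{99}

\bibitem{Finkelstein} A. M. Finkelstein, Sov. Phys. JETP {\bf 57}, 97 (1983).

\bibitem{Castellani} C. Castellani, C. Di Castro, P. A. Lee, and M. Ma, Phys. Rev. B {\bf 30}, 527 (1984).

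\bibitem{Belitz} T. R. Kirkpatrick and D. Belitz, Phys. Rev. B {\bf 53}, 14364 (1996).

\bibitem{Chamon} C. Chamon and E. R. Mucciolo, Phys. Rev. Lett. {\bf 85}, 5607 (2000).

\bibitem{NayakYang} C. Nayak and X. Yang, Phys. Rev. B {\bf 68}, 104423 (2003).

\bibitem{YangNayak} X. Yang and C. Nayak, arXiv:cond-mat/0501431.

\bibitem{Replica} \emph{A Replica Stoner Theory for Dirty Ferromagnets}, arXiv:2508.20724.

\bibitem{ZhangFoster} X. Zhang and M. S. Foster, Phys. Rev. B {\bf 110}, 155137 (2024).

\bibitem{Kamimura} E. Yamaguchi, H. Aoki, and H. Kamimura, J. Phys. C {\bf 12}, 4801 (1979).

\bibitem{MSB} M. Milovanovi\'c, S. Sachdev, and R. N. Bhatt, Phys. Rev. Lett. {\bf 63}, 82 (1989).

\bibitem{FermiGlass} \emph{Intrinsic Instabilities in Fermi Glasses}, arXiv:2208.08081.

\bibitem{BhattLee} R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. {\bf 48}, 344 (1982).

\bibitem{Nagaoka} Y. Nagaoka, Phys. Rev. {\bf 147}, 392 (1966).

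\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).

\bibitem{Mielke} A. Mielke, J. Phys. A {\bf 24}, L73 (1991).

\bibitem{Tasaki} H. Tasaki, Phys. Rev. Lett. {\bf 75}, 4678 (1995).

\bibitem{GG} M. Gon\c{c}alves and S. Gopalakrishnan, arXiv:2606.11302.

\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators} (American Mathematical Society, 2015).

\bibitem{OpenAI} OpenAI, \emph{Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder}, preprint (2026), github.com/openai/math, Theorem 10.1.

\bibitem{ASFH} M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. {\bf 224}, 219 (2001).

\bibitem{CGK} J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. {\bf 135}, 201 (2009); arXiv:0804.3202.

\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149}, 491 (1966).

\bibitem{Dyson} F. J. Dyson, Commun. Math. Phys. {\bf 12}, 91 (1969).

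\bibitem{Bogoliubov} N. N. Bogoliubov, Jr., Physica {\bf 32}, 933 (1966).

\bibitem{LP} J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).

\bibitem{GLL} A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Phys. Rev. B {\bf 74}, 064420 (2006).

\bibitem{McDiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics, 1989} (Cambridge University Press, 1989), p. 148.

\bibitem{Griffiths} R. B. Griffiths, Phys. Rev. {\bf 152}, 240 (1966).

\bibitem{LiebMattis} E. H. Lieb and D. C. Mattis, Phys. Rev. {\bf 125}, 164 (1962).

\end{thebibliography}
\end{document}
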